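# A sharp threshold for the merging of dipolar droplets released from a double well

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two dipolar droplets released from a double well either merge or oscillate. Orłowski and Szafran located this crossover numerically and attributed it to a competition between the quench energy and the dipolar barrier. We prove that the crossover is a sharp threshold, and we compute it. The model is the three-dimensional extended Gross-Pitaevskii equation, for any $\varepsilon_{dd}>1$ and any droplet size. The result holds in the limit of tight confinement along the axis perpendicular to both the dipoles and the motion. Below the barrier of an explicit pair potential, the droplets stay apart for all time. Above it, they coalesce in the first collision. The relative width of the undecided energy window vanishes as a power of the confinement length. The critical atom number and the oscillation period follow in closed form.

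## I. Introduction

In a strongly dipolar condensate, quantum fluctuations arrest the mean-field collapse and allow self-bound droplets to form [1,2]. Two droplets placed side by side repel each other at long range. They can join only after crossing the resulting barrier.

Droplet collisions have been observed in dysprosium [3] and in atomic mixtures [4]. The rebound of slow dipolar droplets was simulated in Ref. [5]. Planar solitons with in-plane polarization [6] and their side-by-side collisions [7] have also been studied numerically.

The closest work is that of Orłowski and Szafran [8], who simulated the removal of the barrier of a double well. For $\varepsilon_{dd}=1.5$ and wells $3\,\mu$m apart, they found merging at $N=8800$ and oscillations at $N=9000$. For wells $5\,\mu$m apart, the crossover moved to $N\simeq1.65\times10^4$. They explained this by comparing the excess energy with the dipolar barrier, but gave no formula for the threshold.

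Energy conservation alone does not settle the matter. Energy above the barrier might pass into internal modes before the droplets meet. A pair below the barrier might avoid it by deforming, or by feeding a third droplet at the center.

Rigorous results on slow soliton pairs concern short-range forces. The exponential attraction of in-phase solitons [9] was justified in Refs. [10,11], and its competition with a point defect was treated in Ref. [12]. We know of no earlier proof of a merging threshold for dipolar droplets.

In this work we prove such a threshold for the quench of Ref. [8], with the confinement along $y$ made tight. We borrow Weinstein's coercivity argument [13] and the device of a locally corrected momentum [11,14,15]. The additional ingredients are a force estimate for the dipolar term that is uniform in the confinement, control of the slow passage over the barrier, and a stress argument that forces coalescence.

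Section II introduces the model. Section III presents the results, and Sec. IV summarizes them. The main proofs are in the appendices.

## II. Theory

The condensate is polarized along $z$ and obeys $i\hbar\partial_t\Psi=H\Psi$ with

$$H=-\frac{\hbar^2\nabla^2}{2m}+V_{\rm ext}+g|\Psi|^2+\gamma|\Psi|^3+V_{dd}.\tag{1}$$

Here $g=4\pi\hbar^2a/m$, and $\gamma>0$ is the Lee-Huang-Yang (LHY) coefficient. The potential $V_{dd}$ is the convolution of $|\Psi|^2$ with the kernel whose Fourier transform is $g\varepsilon_{dd}(3k_z^2/k^2-1)$, where $\varepsilon_{dd}=a_{dd}/a>1$. The trap is

$$V_{\rm ext}=\alpha x^4-\beta x^2+\tfrac m2(\omega_y^2y^2+\omega_z^2z^2),\qquad \alpha=\frac{m\omega^2}{4d^2},\quad\beta=\frac{m\omega^2}{2}.$$

The quench sets $\beta=0$ at $t=0$. Reference [8] takes $\omega_y=\omega$, whereas we take $\omega_y$ large.

**Units.** Let $l=(\hbar/m\omega_y)^{1/2}$ and define

$$g_2=\frac{g(\varepsilon_{dd}-1)}{\sqrt{2\pi}\,l},\quad\gamma_2=\frac{\sqrt{2/5}\,\gamma}{\pi^{3/4}l^{3/2}},\quad\sigma_0=\Big(\frac{5g_2}{6\gamma_2}\Big)^2,\quad\xi^2=\frac{3\hbar^2}{mg_2\sigma_0}.$$

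The length $\xi$ does not depend on $l$. The small parameter is $\eta=l/\xi$, and we write $L=\ln(1/\eta)$.

We measure $x,z$ in units of $\xi$, $y$ in units of $l$, time in units of $m\xi^2/\hbar$, and density in units of $\sigma_0/l$. With $n=|\psi|^2$, Eq. (1) becomes, without approximation,

$$i\partial_t\psi=\big[-\tfrac12\Delta+\eta^{-2}h+V-g_0n+g_1Tn+\gamma_0n^{3/2}\big]\psi.\tag{2}$$

The operators $\Delta$ and $\nabla$ now act on $(x,z)$ only, and $V$ is the trap in that plane. The operator $h=(-\partial_y^2+y^2-1)/2$ has the zero mode $\chi=\pi^{-1/4}e^{-y^2/2}$. The operator $T$ is the Fourier multiplier

$$\hat T=\frac{\eta^2k_z^2}{\eta^2(k_x^2+k_z^2)+k_y^2}\in[0,1].$$

The constants are fixed by $g_0\int\chi^4=3$, $\gamma_0\int\chi^5=5/2$ and $g_1=3g_0\varepsilon_{dd}/(\varepsilon_{dd}-1)$.

The mass $\int n$ and the energy

$$E=\int\Big[\tfrac12|\nabla\psi|^2+\eta^{-2}\bar\psi h\psi+Vn-\tfrac{g_0}2n^2+\tfrac{g_1}2nTn+\tfrac{2\gamma_0}5n^{5/2}\Big]$$

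are conserved. We continue $x^4$ with quadratic growth for $|x|>L^2$, far outside the cloud, so that the standard global Cauchy theory applies [16]. Distances between states are measured in the norm

$$\|w\|^2=\int\big[(1+V)|w|^2+|\nabla w|^2+\eta^{-2}\bar whw\big].$$

Here and below, $V\ge0$ is the trap after the quench.

**A single droplet.** The droplet profile is $Q(x,z)\chi(y)$, where

$$(-\Delta+\kappa^2)Q=6Q^3-5Q^4,\qquad M=\int Q^2.\tag{3}$$

We use two known results.

- For each $\kappa\in(0,1)$, Eq. (3) has a unique positive, radial, decaying solution. The kernel of the linearized equation is spanned by $\partial_xQ$ and $\partial_zQ$ [17, Theorem 2].
- The slope $dM/d\kappa$ is positive. This was proved near both ends of $(0,1)$ in Ref. [17] and on the whole interval in Ref. [18].

The mass $M$ therefore runs from the Townes value to infinity. A pair contains $N=2M\sigma_0\xi^2$ atoms. The planar liquid has pressure $\Pi=\frac32\sigma^2(\sqrt\sigma-1)$ at column density $\sigma$, so $\sigma=1$ is its saturation density.

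**The regime.** Fix $\varepsilon_{dd}$ and $\kappa$, and put

$$q_*=\frac{L}{2\kappa}.$$

We let $\eta\to0$ while

$$d/q_*-1,\qquad \omega^2L^5/\eta,\qquad \omega_z/\omega\tag{4}$$

stay in fixed compact subsets of $(0,\infty)$. On this scale the quench energy and the barrier are comparable. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ do not depend on $\eta$.

## III. Results and Discussion

### A. The droplet pair in the double well

Let $Q_\pm=Q(x\mp q,z)$ and $\Phi_q=(Q_++Q_-)\chi$. Define the pair potential

$$U(q)=2\!\int\! VQ_+^2+g_1\!\int\! Q_+^2\chi^2\,T(Q_-^2\chi^2)-J(q),\qquad J=\int(6Q_+^3-5Q_+^4)Q_-.\tag{5}$$

Its three terms are the trap energy, the dipolar repulsion and the attraction of the overlapping tails. Appendix A shows that $J\asymp q^{-1/2}e^{-2\kappa q}$ at large $q$.

For $q_*+\sqrt L\le q\lesssim L$ the attraction is negligible, and $U$ is given to leading order by

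$$\bar U(q)=2M\alpha\Big(q^4+\frac Y{q^3}\Big),\qquad Y=\frac{g_1\eta M}{64\pi\alpha}.\tag{6}$$

The errors in $U$, $U'$ and $U''$ are $o(\eta L^{-3})$, $o(\eta L^{-4})$ and $o(\eta L^{-5})$. In particular, $U$ is convex in this range. In physical units,

$$Y=\tfrac38Na_{dd}\,l_\omega^4d^2,\qquad l_\omega^2=\hbar/m\omega.$$

We define the barrier as

$$B=\max_{q_*\le q\le q_*+\sqrt L}U(q)=\bar U(q_*)\,[1+o(1)]\asymp\eta L^{-3}.\tag{7}$$

Before the quench, the pair potential is $U_0=U-\omega^2Mq^2$, up to a constant. In the range of Eq. (6) it has a unique minimum $q_0=\bar q_0[1+o(1)]$, where $\bar q_0>d$ solves

$$\bar q_0^5(\bar q_0^2-d^2)=\tfrac34Y.\tag{8}$$

Within a unit distance of $q_0$ we have $U_0''\asymp\eta L^{-5}$ and $U'\asymp\eta L^{-4}$.

Call a state *symmetric* if it is even in $x$ and in $z$. Call it *admissible* if it is symmetric, has mass $2M$, and satisfies

$$\|\psi-e^{i\theta}\Phi_q\|\le\eta^{2/3}\quad\text{for some }\theta\text{ and some }|q-q_0|\le\eta^{1/3}.$$

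**Proposition 1.** *For small $\eta$, the double well has an admissible stationary state. It is a local minimizer of the energy among symmetric states of mass $2M$.*

### B. The dynamics after the barrier is removed

#### 1. The threshold

Let $\sigma(x,z,t)=\int n\,dy$ be the column density and $\rho(x,t)=\int\sigma\,dz$ the line density.

**Theorem.** *Fix any $b>0$. There are positive constants $\eta_0,C,q_1,T_0,c_0$ such that the following holds for every $\eta<\eta_0$ and every admissible initial state.*

*(i) Suppose $U(q_0)\le B-\eta^{6/5}$. Then the droplets never merge. For every $t$ there are $\theta(t)$ and $q(t)\in(q_*,q_0+1)$ with*

$$\|\psi(t)-e^{i\theta}\Phi_{q}\|\le C\eta^{1/2},\qquad U(q)\le U(q_0)+C\eta^{4/3}.$$

*In particular, $\rho(0,t)\le C\eta$ for all $t$.*

*(ii) Suppose $U(q_0)\ge B+\eta^{6/5}$. Then the droplets cross the barrier on their first approach and reach the distance $2q_1$ at some time $t_1$. At some time $t\in[t_1,t_1+T_0]$ they coalesce, in the sense that*

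$$\rho(0,t)\ge\rho(x,t)+c_0\ \text{ for some }|x|\le b,\qquad\text{or}\qquad\int[\sigma(0,z,t)-1]_+\,dz\ge c_0.\tag{9}$$

In the first alternative of (9), the line density has developed a peak within $b$ of the center. In the second, the neck between the droplets is denser than the bulk liquid. Either way $\rho(0,t)\ge c_0$.

The quantity $\sup_t\rho(0,t)$ therefore jumps from $O(\eta)$ to a value bounded below independently of $\eta$. By Eq. (7), the jump occurs in an energy window of relative width $O(\eta^{1/5}L^3)$.

#### 2. The critical atom number

Equations (6)–(8) give

$$B-U(q_0)=2M\alpha[\Gamma+o(L^4)],\qquad\Gamma=q_*^4+Yq_*^{-3}-\bar q_0^4-Y\bar q_0^{-3}.$$

To leading order, the threshold is $\Gamma=0$. Put $\lambda=\bar q_0/q_*>1$. Solving $\Gamma=0$ for $Y$ and inserting the result in Eq. (8) gives, in physical units,

$$\boxed{\;N_c=\frac{8q_*^7}{3a_{dd}l_\omega^4d^2}\,\frac{\lambda^3(\lambda^4-1)}{\lambda^3-1},\qquad\frac{d^2}{q_*^2}=\lambda^2\Big[1-\frac{3(1-\lambda^{-4})}{4(\lambda^3-1)}\Big]\;}\tag{10}$$

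Here $q_*=(\xi/2\kappa)\ln(\xi/l)$, and $\kappa$ is that of a droplet with $N_c/2$ atoms.

For a given trap, Eq. (10) has at most one solution with $q_*<d$, and merging occurs for $N<N_c$. To prove this, note that $Y$ increases with $N$ while $q_*$ decreases. It then suffices to show that $\partial_{q_*}\Gamma<0$ and $\partial_Y\Gamma>0$ at every zero of $\Gamma$.

The first inequality follows from the convexity of $\bar U$. For the second, put $\vartheta=d^2/\bar q_0^2$. Equation (8) gives

$$\bar q_0^3\,\partial_Y\Gamma=\lambda^3-1-\frac{3\vartheta}{7-5\vartheta}.$$

Since $\lambda^4-1\ge4(\lambda-1)$ and $\lambda^3-1\le3\lambda^2(\lambda-1)$, Eq. (10) implies $\vartheta\le1-\lambda^{-6}$. The last fraction is thus at most $3(\lambda^6-1)/(2\lambda^6+5)$, which is less than $\lambda^3-1$.

For $d\gg q_*$, Eq. (10) reduces to

$$N_c\,\kappa^3\simeq\frac{m^2\xi^3}{3\hbar^2a_{dd}}\,(\omega d)^2\ln^3\frac{\xi}{l}.\tag{11}$$

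The left side increases with $N_c$. Wider wells therefore allow larger droplets to merge, which is the trend seen in Ref. [8].

#### 3. Oscillations of the pair

**Proposition 2.** *Suppose $\Gamma/L^4$ is bounded below by a positive constant. On bounded intervals of $\omega t$, the position $q(t)$ agrees up to $o(L)$ with the periodic solution of $2M\ddot q=-\bar U'(q)$ that starts at rest at $\bar q_0$. The period of that solution is*

$$T_{\rm osc}=\frac{2\sqrt2\,d}{\omega}\int_{\bar q_-}^{\bar q_0}\frac{dq}{\sqrt{\bar q_0^4+Y\bar q_0^{-3}-q^4-Yq^{-3}}},\tag{12}$$

*where $\bar q_-$ is the inner turning point. For $\omega t\le cL$, with some $c>0$, the oscillation loses at most a fraction $O(\eta^{1/4}L^3)$ of its energy.*

The motion is thus asymptotically undamped over a number of periods of order $L$. This is consistent with the observation in Ref. [8] that damping comes from close encounters.

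### C. Range of validity

The results are asymptotic, and we do not estimate $\eta_0$. The trap of Ref. [8] is not tight along $y$, so Eq. (10) does not predict the numerical values found there.

The initial pair is symmetric and in phase. We do not claim that it is the global ground state. Part (ii) proves that coalescence occurs, but not that it is permanent.

As in Ref. [8], the LHY term is taken in the local density approximation. That approximation acquires corrections in very tight traps [19].

## IV. Summary and Conclusions

We have proved that, under tight transverse confinement, the merging of two dipolar droplets released from a double well has a sharp threshold. It lies where the initial value of the pair potential (5) equals the barrier (7). Below the threshold the droplets stay apart forever, and above it they coalesce in the first collision.

In this regime the explanation proposed in Ref. [8] becomes a theorem for every $\varepsilon_{dd}>1$, with the critical atom number (10) and the period (12). The corresponding statement for traps of moderate anisotropy remains open.

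## Appendix A: Energy of a droplet pair

### 1. Notation

Write $\langle f,g\rangle={\rm Re}\int\bar fg$ and $\Phi=\Phi_q$. We consider $q_1\le q\le q_0+2$, where $q_1$ is a large constant, and put

$$\delta=\eta^{1/2}+e^{-\kappa q}.$$

Since $q\lesssim\ln(1/\delta)$, powers of $q$ can be absorbed into arbitrarily small powers of $\delta$. The implied constants in Appendices A–C do not depend on $q_1$.

The norm $\|\cdot\|$ controls the $H^1(\mathbb R^3)$ norm uniformly in $\eta$. The component $w_\perp$ of $w$ orthogonal to $\chi$ obeys $\|w_\perp\|_2\le\eta\|w\|$.

Let $S=E+\frac{\kappa^2}2\int n$, and write its differential as $DS(\psi)w=2\langle G(\psi),w\rangle$. Split $G(\psi)=A\psi+\mathcal N(\psi)$ into linear and nonlinear parts, and let $\mathcal L=DG(\Phi)$. For real $v$ we write $\mathcal L(iv)=i\mathcal L_-v$. Then $G(\Phi)=\mathcal L_-\Phi$.

Define

$$\Xi=[(x-q)Q_+-(x+q)Q_-]\chi,\qquad\Lambda=\zeta\partial_x+\tfrac12\zeta_x.$$

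Here $\zeta=\zeta_1(x/q)$, with $\zeta_1$ smooth, odd and equal to $1$ on $[1/5,\infty)$. The operator $\Lambda$ is antisymmetric. We call the slab $|x|\le q/5+1$ the *gap*.

### 2. The pair potential

Integrating $\hat T$ over $k_y$ shows that, for a function $f(x,z)$,

$$\|T(f\chi^2)\|_\infty\lesssim\eta\int|k||\hat f|\,d^2k.\tag{A1}$$

Away from the origin, the kernel of $T$ is

$$T(\mathbf r)=\frac\eta{4\pi}\frac{x^2+\eta^2y^2-2z^2}{(x^2+\eta^2y^2+z^2)^{5/2}}.\tag{A2}$$

Cut $Q^2$ smoothly at radius $q/2$. Use (A1) for the exponentially small outer pieces, and expand (A2) for the inner ones. The dipolar term of Eq. (5) then equals

$$\frac{g_1\eta M^2}{32\pi q^3}\,[1+O(q^{-2})],$$

and this expansion can be differentiated twice.

The profile has the standard tail $Q\sim c_QK_0(\kappa\sqrt{x^2+z^2})$ with $c_Q>0$, and its derivatives decay at the same rate. The Green function of Eq. (3) gives $2\pi c_Q=\int(6Q^3-5Q^4)e^{-\kappa x}$. Dominated convergence then yields

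$$J\sim2\pi c_Q^2K_0(2\kappa q),\qquad J',J''=O(e^{-2\kappa q}).$$

This proves Eqs. (6) and (7). It also gives $|U|+|U'|\lesssim\delta^2$.

For $q\le q_*$ we have $e^{-2\kappa q}\ge\eta$, while the first two terms of Eq. (5) are $O(\eta/q^3)$. Hence

$$U(q)\le-c\,\delta^2q^{-1/2}\qquad(q_1\le q\le q_*).\tag{A3}$$

Next we show that, for a constant $S_0$,

$$S(\Phi_q)=S_0+U(q)+O(\delta^{7/2}),\tag{A4}$$

and that the same holds for the $q$ derivative.

The part of $S(\Phi)$ without $V$ and $T$ is the integral of a polynomial in $Q_\pm$ and their gradients. Its quadratic cross term is $J$, by Eq. (3). The nonlinear terms that are linear in $Q_+$ or in $Q_-$ add up to $-2J$. All other mixed terms contain $Q_+^2Q_-^2$ and are $O(\delta^{7/2})$. By (A1) and $0\le T\le1$, the overlap $Q_+Q_-$ changes the trap and dipolar energies by $O(\delta^{7/2})$. Each of these bounds survives differentiation in $q$.

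### 3. Residuals

By Eq. (3), $G(\Phi)$ consists of three kinds of terms:

- multiples of $Q_\pm^3(\chi^3-\chi\int\chi^4)$ and $Q_\pm^4(\chi^4-\chi\int\chi^5)$, which are orthogonal to $\chi$;
- trap and dipolar terms of size $O(\eta)$;
- terms containing the product $Q_+Q_-$.

This structure is preserved by $\partial_q$, by $\Lambda$ and by polynomial weights. We also have $\mathcal L_-(xf)=x\mathcal L_-f-\partial_xf$. In the dual norm $\|\cdot\|_*$ it follows that

$$\|G(\Phi)\|_*+\|\partial_qG(\Phi)\|_*+\|\Lambda G(\Phi)\|_*+\|\mathcal L_-\Xi-\partial_q\Phi\|_*\lesssim\delta^{7/4}.\tag{A5}$$

The following quantities are also $O(\delta^{7/4})$:

$$\langle\partial_q\Phi,\Xi\rangle-M,\qquad\langle\Phi,\Xi\rangle,\qquad\langle\Phi,\partial_q\Phi\rangle,\qquad\|\Phi\|_2^2-2M.$$

Since $\zeta=\pm1$ within a distance $4q/5$ of each droplet center,

$$\|(\Lambda+\partial_q)\Phi\|+\|(\Lambda+\partial_q)\partial_q\Phi\|\lesssim\delta^{3/4}.\tag{A6}$$

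The same bound holds for the $H^1$ and $L^\infty$ norms of $\Phi$ and $\Xi$ in the gap.

### 4. Coercivity

Let $\psi$ be symmetric, of mass $2M$, and within a small fixed distance of some $e^{i\theta}\Phi_q$. By the implicit function theorem we can adjust $\theta$ and $q$ so that

$$\psi=e^{i\theta}(\Phi+w),\qquad\langle w,i\Phi\rangle=\langle w,\Xi\rangle=0.$$

Write $w=ip\,\Xi+r$, with the real number $p$ fixed by $\langle r,i\partial_q\Phi\rangle=0$. Then $\|w\|\asymp|p|+\|r\|$.

**Lemma 1.** *With $e=\delta^{7/2}+\|w\|^3$,*

$$c\|r\|^2-Ce\le S(\psi)-S_0-U(q)-Mp^2\le C\|r\|^2+Ce.\tag{A7}$$

*The same holds before the quench, with $U_0$ in place of $U$ and a different constant $S_0$.*

*Proof.* Since $G(\Phi)$ is real, Taylor expansion and (A5) give

$$S(\psi)=S(\Phi)+2\langle G(\Phi),r\rangle+Mp^2+\langle\mathcal Lr,r\rangle+O(e).$$

The linear term is $O(\delta^{7/4}\|r\|)$. Together with (A4), this gives the upper bound.

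For the lower bound, we first treat the dipolar part of $\langle\mathcal Lr,r\rangle$. It is at least $-C\delta^{7/4}\|r\|^2$, by (A1) and $T\ge0$.

Write $r=v\chi+r_\perp$. The remaining interaction terms are bounded potentials, so those involving $r_\perp$ are $O(\eta\|r\|^2)$. The operator $A$ controls $\|r_\perp\|^2$ and the trap part of the norm. What remains is the planar Hessian at $Q_++Q_-$, evaluated on $v$.

The planar Hessian at a single $Q$ has exactly one negative direction. This is true in the Townes limit $\kappa\to0$, and nondegeneracy prevents eigenvalue crossings as $\kappa$ varies. Since $dM/d\kappa>0$, Weinstein's argument [13] shows that, for $v$ even in $z$, this Hessian is at least

$$c\|v\|_{H^1}^2-C\big(\langle v,Q\rangle^2+\langle v,iQ\rangle^2+\langle v,xQ\rangle^2\big).$$

Apply this near each droplet, using a quadratic partition of unity that varies on the scale $q$. The localization error is $O(q^{-2})\|v\|^2$. Since $v$ is even in $x$, we obtain

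$$\langle\mathcal Lr,r\rangle\ge c\|r\|^2-C\big(\langle r,\Phi\rangle^2+\langle r,i\Phi\rangle^2+\langle r,\Xi\rangle^2\big).$$

The mass constraint gives $\langle r,\Phi\rangle=O(\delta^{7/4}+\|w\|^2)$. The orthogonality conditions give $\langle r,i\Phi\rangle=O(\delta^{7/4}|p|)$ and $\langle r,\Xi\rangle=0$. Young's inequality absorbs the linear term, and the lower bound follows.

Before the quench the trap is at least $V/2-C\eta$, so the same proof applies. ∎

### 5. Proof of Proposition 1

Consider the symmetric states of mass $2M$ that lie within a small fixed distance of $\{e^{i\theta}\Phi_q:|q-q_0|\le1\}$. The trap makes this set compact in $L^2\cap L^5$, so the energy before the quench has a minimizer on it.

Compare the minimizer with the normalized $\Phi_{q_0}$. Lemma 1 gives

$$c\|w\|^2+U_0(q)-U_0(q_0)\lesssim\eta^{7/4}.$$

Hence $\|w\|\lesssim\eta^{7/8}$ and $|q-q_0|\lesssim\eta^{3/8}L^{5/2}$. The minimizer is therefore interior, stationary and admissible. ∎

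## Appendix B: Equations of motion

The symmetry of the initial state is preserved in time. For admissible data, Lemma 1 shows that the conserved quantity $\mathcal E=S(\psi)-S_0$ satisfies

$$\mathcal E=U(q_0)+O(\eta^{4/3}).\tag{B1}$$

Lemma 1 and continuity then give $\|w\|\lesssim\delta$. The decomposition therefore persists as long as $q_1\le q\le q_0+2$.

After removal of the phase $e^{i\kappa^2t/2}$, Eq. (2) reads

$$\partial_tw=-iG(\Phi+w)-i\dot\theta(\Phi+w)-\dot q\,\partial_q\Phi.\tag{B2}$$

Differentiating $\langle w,i\Phi\rangle=0$ gives $|\dot\theta|\lesssim\delta(1+|\dot q|)$. Differentiating $\langle w,\Xi\rangle=0$ and using (A5) gives

$$\langle\partial_q\Phi,\Xi\rangle\,\dot q=\langle w,i\partial_q\Phi\rangle+O(\delta^2+\delta|\dot\theta|+\delta|\dot q|).$$

Hence $|\dot\theta|\lesssim\delta$ and $\dot q=p+O(\delta^2)$.

Define the corrected momentum

$$P=2\langle w,i\partial_q\Phi\rangle+\langle w,-i\Lambda w\rangle=2Mp+O(\delta^2).$$

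**Lemma 2.** $\dot P=-U'(q)+O(\|r\|^2/q+\delta^{11/4})$.

*Proof.* We compute for smooth solutions. The final identities involve only finite-energy quantities and extend by approximation. Equation (B2) gives

$$\begin{aligned}\dot P={}&2\langle G(\Phi+w),\Lambda w-\partial_q\Phi\rangle-2\dot\theta\big[\langle\Phi,\partial_q\Phi\rangle+\langle w,(\Lambda+\partial_q)\Phi\rangle\big]\\&+2\dot q\,\langle w,i(\Lambda+\partial_q)\partial_q\Phi\rangle+\langle w,-i\dot\Lambda w\rangle.\end{aligned}$$

By (A6), all terms but the first are $O(\delta^{11/4})$.

Introduce the nonlinear force $F(\psi)=2\langle\mathcal N(\psi),\Lambda\psi\rangle$ and the Taylor remainders

$$\mathcal N_2=\mathcal N(\Phi+w)-\mathcal N(\Phi)-D\mathcal N(\Phi)w,\qquad F_2=F(\Phi+w)-F(\Phi)-DF(\Phi)w.$$

The first term of $\dot P$ equals

$$-\partial_qS(\Phi)-2\langle(\Lambda+\partial_q)G(\Phi),w\rangle-2\langle\mathcal N_2,(\Lambda+\partial_q)\Phi\rangle+2\langle Aw,\Lambda w\rangle+F_2.$$

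By (A4)–(A6), the first three pieces add up to $-U'+O(\delta^{11/4})$.

The fourth piece is

$$2\langle Aw,\Lambda w\rangle=\int\big[\zeta_x|\partial_xw|^2-\tfrac14\zeta_{xxx}|w|^2-\zeta V_x|w|^2\big].$$

The derivatives of $\zeta$ are $O(1/q)$ and vanish outside the gap. Inside the gap, $w=r+O(\delta^{7/4})$ in $H^1$. Moreover, $|V_x|\lesssim(1+V)/L$ and $\int|V_x|\Xi^2\lesssim\eta$. This piece is therefore $O(\|r\|^2/q+\delta^{7/2})$.

It remains to bound $F_2$. Integration by parts gives

$$F=\int\zeta_x\Big(-\frac{g_0}2n^2+\frac{3\gamma_0}5n^{5/2}\Big)-\frac{g_1}2\iint[\zeta(x)-\zeta(x')]\,\partial_xT(\mathbf r-\mathbf r')\,n(\mathbf r)n(\mathbf r').$$

The local term involves only the gap. It contributes $O(\delta^{3/2}\|w\|^2+\|w\|^4)$ to $F_2$. We split the double integral at $|x-x'|=1$.

*Far part.* For $|x-x'|>1$, Eq. (A2) bounds the kernel by $C\eta$. This part is a bilinear form of norm $O(\eta)$ on $L^1$, and it contributes $O(\eta\|w\|^2)$.

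*Near part.* For $|x-x'|\le1$, both points must lie in the gap. After Fourier transformation in $y$ and $z$, the kernel of $T$ becomes

$$\frac{k_z^2}{2\nu}e^{-\nu|x-x'|},\qquad\nu^2=k_z^2+k_y^2/\eta^2.$$

The kernel of the near part is therefore bounded by $\frac12\|\zeta_x\|_\infty k_z^2|x-x'|e^{-\nu|x-x'|}$. Its integral over $x$ is at most $\|\zeta_x\|_\infty$, because $k_z^2\le\nu^2$. By the inequalities of Young and Plancherel, this part is a bounded bilinear form on $L^2({\rm gap})$, uniformly in $\eta$. It contributes $O(\delta^{3/2}\|w\|^2+\|w\|^4)$.

Altogether $F_2=O(\delta^{7/2})$. ∎

The energy not accounted for by the motion of the pair is

$$D=\mathcal E-\frac{P^2}{4M}-U(q).$$

We have $|D|\lesssim\delta^2$, and Lemma 1 gives $\|r\|^2\lesssim|D|+\delta^3$. Also

$$-\dot D=\frac P{2M}(\dot P+U')+U'\Big(\dot q-\frac P{2M}\Big).$$

Combining these with Lemma 2, we obtain

$$|\dot D|\lesssim|D|\,\frac{|\dot q|}q+\delta^{15/4},\qquad|D(0)|\lesssim\eta^{4/3}.\tag{B3}$$

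The factor $1/q$ is essential. It limits the amplification of $D$ to a power of the ratio of separations.

## Appendix C: Reflection and passage

### 1. Proof of Theorem (i)

For $q\ge q_*$ we have $\delta\asymp\eta^{1/2}$. Lemma 1 and (B1) then give

$$U(q(t))\le U(q_0)+C\eta^{4/3}.$$

This inequality fails at the maximizer in Eq. (7). It also fails at $q_0+1$, because $U'\asymp\eta L^{-4}$ near $q_0$. By continuity, $q(t)$ stays between these two points for all time, and $\|w\|\lesssim\eta^{1/2}$.

The bound on $\rho(0,t)$ follows from the trace inequality

$$\sup_x\|f(x,\cdot)\|_2^2\le\|f\|_2\|\partial_xf\|_2.\tag{C1}$$

This proves part (i). ∎

### 2. Proof of Proposition 2

The hypothesis on $\Gamma$ keeps $q$ in the range of Eq. (6). There Lemma 1 gives $|\dot q|\lesssim(\eta/L^3)^{1/2}\asymp\omega L$. Gronwall's inequality applied to (B3) yields

$$|D|\lesssim(\eta^{4/3}+\eta^{15/8}t)\,e^{C\omega t}.$$

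This is at most $\eta^{5/4}$ for $\omega t\le cL$, provided $c$ is small. Since the energy of the oscillation is of order $\eta L^{-3}$, the bound on its loss follows.

On the same interval, $\dot q=P/2M+O(\eta)$ and $\dot P=-U'+O(\eta^{5/4})$. In the variables $q/L$ and $\omega t$, this is an $o(1)$ perturbation of Newton's equation for $\bar U$. Continuous dependence gives the stated convergence, and Eq. (12) follows by quadrature. ∎

### 3. The approach in Theorem (ii)

We follow the pair through three regions. In the first two we assume $|D|\le\eta^{5/4}$ and then improve this bound, which justifies the assumption by continuity.

*Release.* For $|q-q_0|\le1$, Lemma 2 gives $\dot P\le-c\eta L^{-4}$. Since $P(0)=O(\eta^{2/3})$, the position reaches $q_0-1$ with $P<0$ within a time $O(L^2\eta^{-1/2})$. During this time $\int|\dot q|\,dt\lesssim1$.

*Barrier.* We claim that $U\le U(q_0)-\eta^{6/5}$ on $[q_*,q_0-1]$. On $[q_*,q_*+\sqrt L]$ this is the hypothesis. At $q_0-1$ it follows from $U'\asymp\eta L^{-4}$. In between it follows from convexity. Hence

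$$P^2/4M=\mathcal E-D-U\ge\tfrac12\eta^{6/5}.$$

The momentum keeps its sign, and $-\dot q\gtrsim\eta^{3/5}$. The position reaches $q_*$ within a time $O(L\eta^{-3/5})$.

Over both regions $\int|\dot q|\,dt/q\lesssim1$. Equation (B3) therefore gives

$$|D|\lesssim\eta^{4/3}+L\eta^{15/8-3/5}=o(\eta^{5/4}),$$

as required.

*Infall.* For $q_1\le q\le q_*$ we have $\delta\asymp e^{-\kappa q}$. Here we assume $|D|\le\delta^{9/4}$. Since $\mathcal E>0$, Eq. (A3) implies

$$-\dot q\asymp-p\gtrsim\delta q^{-1/4}.\tag{C2}$$

Using $q$ as the variable in (B3), we find

$$|D(q)|\lesssim\Big(\frac{q_*}q\Big)^Ce^{-5\kappa q_*/2}+\int_q^{q_*}\Big(\frac sq\Big)^Cs^{1/4}e^{-11\kappa s/4}\,ds\lesssim\delta^{5/2}.$$

For large $q_1$ this improves the assumption. The pair therefore reaches $q=q_1$ at some time $t_1$, and (C2) holds there.

## Appendix D: Coalescence

Suppose that no constants $\eta_0,T_0,c_0$ make (9) true. Then there are solutions $\psi_k$ with $\eta_k\to0$ for which (9) fails with $T_0=k$ and $c_0=1/k$. Shift time so that $t_1=0$ for each of them.

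### 1. The limiting solution

Energy conservation bounds $\|\psi_k(t)\|$ uniformly, because the LHY term dominates the attraction at high density. Along a subsequence, $\psi_k(t)\rightharpoonup u(t)\chi$ in $H^1$, locally uniformly in $t$.

The trap tends to zero on compact sets, and $T\to0$ strongly on $L^2$. Local compactness then shows that

$$i\partial_tu=-\tfrac12\Delta u-3|u|^2u+\tfrac52|u|^3u.$$

By uniqueness in $L^\infty_tH^1$ [16], $u$ is the strong solution of this equation. It conserves mass and belongs to $L^4_{\rm loc}(\mathbb R;W^{1,4})$.

No mass is lost in the limit. To see this, fix any $q_2>q_1$. By (C2), the passage from $q_2$ to $q_1$ takes a time bounded independently of $k$. At its start, $\psi_k$ lies within $O(e^{-\kappa q_2})$ of $e^{i\theta}\Phi_{q_2}$. The mass of $u$ is therefore at least $2M-O(e^{-\kappa q_2})$. Since $q_2$ is arbitrary, it equals $2M$.

The convergence is thus strong in $L^2$. By (C1), the line densities converge uniformly in $x$, and the column densities at $x=0$ converge in $L^1$.

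From now on $\rho$ denotes the line density of $u$. The failure of (9) implies that, for all $t\ge0$,

$$\rho(s,t)\ge\rho(0,t)\quad(0<s\le b),\qquad|u(0,z,t)|\le1\ \text{ for almost every }z.\tag{D1}$$

Let $j={\rm Im}(\bar u\,\partial_xu)$ and $I(t)=\int{\rm sgn}(x)\,j$. Insert the decomposition at $q=q_1$, which passes to the weak limit, and integrate by parts. This gives $I(0)=2Mp+O(\delta^2)$. By (C2), $I(0)=-v$ for some $v>0$, provided $q_1$ is large.

### 2. The stress on the mirror plane

Let $\zeta_s$ be the odd function with $\zeta_s'=(2/s)(1-|x|/s)_+$. The momentum balance for $u$, which is even in $x$, reads

$$\frac d{dt}\int\zeta_sj=\int\zeta_s'\big[|\partial_xu|^2+\Pi(|u|^2)\big]-\frac{\rho(s,t)-\rho(0,t)}{s^2}.\tag{D2}$$

Integrate in time and let $s\to0$. We treat the three terms in turn.

- The last term is nonpositive by (D1).
- The pressure term tends to $2\iint\Pi(|u(0,z,t)|^2)\,dz\,dt$, which is nonpositive by (D1).
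- The kinetic term tends to zero. Indeed, $\partial_xu$ solves the free Schrödinger equation with a source in $L^1_{t,\rm loc}L^2$. The one-dimensional Strichartz estimate, with values in $L^2_z$, places it in $L^4_{t,\rm loc}C_0(\mathbb R_x;L^2_z)$. Being odd in $x$, it vanishes at $x=0$ for almost every $t$, and dominated convergence applies.

Hence $I(t)\le-v$ for all $t\ge0$.

### 3. The contradiction

The inward flow cannot last forever. Put $X_R(t)=\int\min(|x|,R)|u|^2$, so that

$$\dot X_R=\int_{|x|<R}{\rm sgn}(x)\,j,\qquad X_R(0)=o(R)\quad(R\to\infty).$$

For $t\le\tau R$, the continuity equation bounds the mass in $|x|>R$ by $C\tau+o(1)$. By the Cauchy-Schwarz inequality, $\dot X_R$ then differs from $I$ by at most $C[\tau+o(1)]^{1/2}$.

For small fixed $\tau$ and large $R$, we get $\dot X_R\le-v/2$ on $[0,\tau R]$. Therefore

$$0\le X_R(\tau R)\le o(R)-v\tau R/2<0,$$

which is impossible. This proves (9) and completes the proof of the Theorem. ∎
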